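# A calculus proof of the sharp Klein–Gordon null-form estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp bilinear estimate of Cunanan and Shiraki for $|\square|^\beta(u\bar v)$, where $u$ and $v$ are free Klein–Gordon waves. It covers all $d\ge2$ and $\beta>(1-d)/4$, and includes the optimality of the constant. The tools are Plancherel's theorem, the Cauchy–Schwarz inequality, ordinary changes of variables and one Gaussian integral. No delta measures or Lorentz transformations are used. The same argument applies to any space-time Fourier multiplier.

## 1. Introduction

Fix $d\ge2$ and $s>0$. Let $\phi(\eta)=\sqrt{s^2+|\eta|^2}$ and $\hat f(\eta)=\int e^{-ix\cdot\eta}f(x)\,dx$. For $f,g\in L^2(\mathbb R^d)$, define $u$ and $v$ by
$$
\hat u(t,\eta)=e^{it\phi(\eta)}\hat f(\eta),\qquad \hat v(t,\eta)=e^{it\phi(\eta)}\hat g(\eta).
$$
We write $\tilde h(\tau,\xi)$ for the space-time Fourier transform, and $|\square|^\beta$ for the multiplier with symbol $|\tau^2-|\xi|^2|^\beta$. For $\eta\ne\zeta$ in $\mathbb R^d$, put
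$$
P=\phi(\eta)\phi(\zeta)-\eta\cdot\zeta,\qquad
K(\eta,\zeta)=\frac{(P-s^2)^{\frac{d-2}{2}+2\beta}}{(P+s^2)^{1/2}}.
$$

**Theorem** (Cunanan–Shiraki [5, Theorem 1.1]). *For $\beta>\frac{1-d}{4}$,*
$$
\big\||\square|^\beta(u\bar v)\big\|_{L^2(\mathbb R^{1+d})}^2
\le \mathbf{KG}(\beta,d)\iint|\hat f(\eta)|^2|\hat g(\zeta)|^2\,\phi(\eta)\phi(\zeta)\,K(\eta,\zeta)\,d\eta\,d\zeta, \tag{1}
$$
*with the optimal constant*
$$
\mathbf{KG}(\beta,d)=2^{2\beta}(2\pi)^{\frac{1-5d}{2}}\,\frac{\Gamma(\frac{d-1}{2}+2\beta)}{\Gamma(d-1+2\beta)}.
$$

### Previous work

The case $\beta=0$ is due to Jeavons [6], and the wave analogue $s=0$ to Bez, Jeavons and Ozawa [4]. The only proof of the full theorem that I know is the one in [5]. It adapts [4], which follows the method developed for the Schrödinger equation in [2, 3]. It has four parts; the lemma numbers refer to the arXiv version of [5].

1. The squared norm is expanded as a quadrilinear integral over $\mathbb R^{4d}$ against a $(d+1)$-dimensional delta measure.
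2. Two frequencies are exchanged, and a weighted arithmetic–geometric mean inequality is applied.
3. The resulting singular integral is moved to a rest frame by a Lorentz boost, using the invariant measure on the hyperboloid. It is then reduced to a radial delta integral and a beta integral (Lemma 2.1).
4. That reduction needs the effect of the boost on the weight, which is found by a separate algebraic computation (Lemma 2.2).

### What is new

The contribution of this note is a simpler proof. It needs neither the quadrilinear expansion nor the singular integral, so both lemmas disappear.

A frequency of $u\bar v$ is a chord of a hyperbola. In suitable coordinates $(c,\rho)$ for that frequency, each endpoint of the chord satisfies an equation that is *linear* in $(c,\rho)$. Cauchy–Schwarz leaves one endpoint from each of two chords. These two points determine $(c,\rho)$ through a $2\times2$ linear system, so we can use them as the variables of integration. They are the points $\eta,\zeta$ in (1). The kernel and the constant then come from a single Gaussian integral.

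Slicing frequency space along a direction goes back to the Radon transform arguments of Ozawa–Tsutsumi [7] and Planchon–Vega [8] for the Schrödinger equation. Beltran and Vega [1] used it for the Klein–Gordon equation with the multiplier $|\xi|^{(2-d)/2}$, working with Lorentz transformations and convolutions of measures on hyperbolas. They also point out, for the sphere, that Cauchy–Schwarz gives their inequality directly. The extremiser used below is the one in [5]. The proof does not rely on any result from these papers.

## 2. Proof of the theorem

Put $F=\phi\hat f$, $G=\phi\hat g$ and $\gamma=d-2+4\beta$. The hypothesis on $\beta$ says that $\gamma>-1$. We write $d\omega$ for surface measure on $\mathbb S^{d-1}$.

### Step 1. Chords of a hyperbola

Let $\omega\in\mathbb S^{d-1}$, $r\in\mathbb R\setminus\{0\}$ and $|c|<1$, and set $\rho=\frac12r(1-c^2)$. For each $y\in\omega^\perp$, the function $a\mapsto\phi(a\omega+y)$ is strictly convex with limiting slopes $\pm1$. Hence there is exactly one pair of points $\eta_y=a_y\omega+y$ and $\zeta_y=b_y\omega+y$ with
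$$
a_y-b_y=r,\qquad \phi(\eta_y)-\phi(\zeta_y)=rc.
$$
Since $\phi(\eta_y)^2-\phi(\zeta_y)^2=a_y^2-b_y^2$, the numbers $a_y-c\phi(\eta_y)$ and $b_y-c\phi(\zeta_y)$ have sum $0$. Their difference is $2\rho$. Therefore
$$
a_y=c\,\phi(\eta_y)+\rho,\qquad b_y=c\,\phi(\zeta_y)-\rho. \tag{2}
$$
These equations determine $a_y$ and $b_y$ as smooth functions of $(c,\rho)\in(-1,1)\times\mathbb R$, because $a\mapsto a-c\phi(a\omega+y)$ has derivative at least $1-|c|$.

Let $N_y=\phi(\eta_y)-ca_y=\phi(\zeta_y)-cb_y>0$. Differentiating (2) with $\omega$ and $y$ fixed gives
$$
\frac{N_y\,da_y}{\phi(\eta_y)}=\phi(\eta_y)\,dc+d\rho,\qquad
\frac{N_y\,db_y}{\phi(\zeta_y)}=\phi(\zeta_y)\,dc-d\rho. \tag{3}
$$

### Step 2. Plancherel

Let $h=u\bar v$. Its spatial Fourier transform is given by the absolutely convergent integral
$$
(2\pi)^d\,\hat h(t,r\omega)=\int_{\mathbb R^d} e^{it(\phi(\eta)-\phi(\eta-r\omega))}\hat f(\eta)\,\overline{\hat g(\eta-r\omega)}\,d\eta.
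$$
Write $\eta=a_y\omega+y$ and replace the variable $a_y$ by the slope $c$. With $r$ fixed we have $d\rho=-rc\,dc$, so (3) gives $N_y\,da_y=\phi(\eta_y)\phi(\zeta_y)\,dc$. Thus
$$
(2\pi)^d\,\hat h(t,r\omega)=\int_{-1}^1e^{itrc}\,I\,dc,\qquad
I=\int_{\omega^\perp}F(\eta_y)\overline{G(\zeta_y)}\,\frac{dy}{N_y}.
$$
In other words, $\tilde h(rc,r\omega)=(2\pi)^{1-d}|r|^{-1}I$ for $|c|<1$, and $\tilde h$ vanishes where $|\tau|>|\xi|$.

The coordinates $(\tau,\xi)=(rc,r\omega)$ cover $\{|\tau|<|\xi|\}$ twice. So we integrate against
$$
\tfrac12|r|^d\,dr\,dc\,d\omega=|r|^d(1-c^2)^{-1}\,d\rho\,dc\,d\omega.
$$
Since $|\xi|^2-\tau^2=r^2(1-c^2)$, Plancherel's theorem gives
$$
\big\||\square|^\beta h\big\|_2^2=(2\pi)^{1-3d}\int_{\mathbb S^{d-1}}\int_{-1}^1\int_{\mathbb R}w\,|I|^2\,d\rho\,dc\,d\omega, \tag{4}
$$
where
$$
w=|r|^\gamma(1-c^2)^{2\beta-1}=\frac{|2\rho|^\gamma}{(1-c^2)^{(\gamma+d)/2}}.
$$

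### Step 3. Cauchy–Schwarz

The only inequality in the proof of (1) is
$$
|I|^2\le\int_{\omega^\perp}|F(\eta_y)|^2\frac{dy}{N_y}\ \int_{\omega^\perp}|G(\zeta_z)|^2\frac{dz}{N_z}. \tag{5}
$$
Insert this in (4). The integrand is now nonnegative, so we may integrate in any order.

Fix $\omega,y,z$, and write $\eta=\eta_y$, $\zeta=\zeta_z$ and $E=\phi(\eta)+\phi(\zeta)$. By (2),
$$
a_y=c\phi(\eta)+\rho,\qquad b_z=c\phi(\zeta)-\rho.
$$
For any given $(a_y,b_z)\in\mathbb R^2$, this linear system has the unique solution
$$
c=\frac{\omega\cdot(\eta+\zeta)}{E}\in(-1,1),\qquad
2\rho=\omega\cdot(\eta-\zeta)-c\,\big(\phi(\eta)-\phi(\zeta)\big). \tag{6}
$$
So $(c,\rho)\mapsto(a_y,b_z)$ is a diffeomorphism of $(-1,1)\times\mathbb R$ onto $\mathbb R^2$. Its Jacobian is read off from (3):
$$
\frac{d\rho\,dc}{N_yN_z}=\frac{da_y\,db_z}{E\,\phi(\eta)\phi(\zeta)}.
$$
As $da_y\,dy=d\eta$ and $db_z\,dz=d\zeta$, we obtain
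$$
\big\||\square|^\beta h\big\|_2^2\le(2\pi)^{1-3d}\iint|\hat f(\eta)|^2|\hat g(\zeta)|^2\,\phi(\eta)\phi(\zeta)\left(\frac1E\int_{\mathbb S^{d-1}}w\,d\omega\right)d\eta\,d\zeta, \tag{7}
$$
where $w$ is evaluated at (6).

### Step 4. A Gaussian integral

Fix $\eta\ne\zeta$ and let $V=(\eta+\zeta)/E$. Then $|V|<1$ and $\phi(\eta)-\phi(\zeta)=V\cdot(\eta-\zeta)$. Let $T$ be the linear map of $\mathbb R^d$ that multiplies $V$ by $\sqrt{1-|V|^2}$ and fixes $V^\perp$, so that
$$
Tx\cdot Tx'=x\cdot x'-(V\cdot x)(V\cdot x').
$$
Put $q=T(\eta-\zeta)$. By (6), $1-c^2=|T\omega|^2$ and $2\rho=T\omega\cdot q$. Hence $w=|T\omega\cdot q|^\gamma\,|T\omega|^{-\gamma-d}$, and
$$
\tfrac12\Gamma\big(\tfrac{\gamma+d}{2}\big)\int_{\mathbb S^{d-1}}w\,d\omega
=\int_{\mathbb R^d}|Tx\cdot q|^\gamma e^{-|Tx|^2}\,dx
=\pi^{\frac{d-1}{2}}\,\Gamma\big(\tfrac{\gamma+1}{2}\big)\,\frac{|q|^\gamma}{\det T}.
$$
The first equality is polar coordinates. For the second, take $Tx$ as the variable, put one coordinate axis along $q$, and use $\gamma>-1$. Finally,
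$$
\begin{aligned}
|q|^2&=|\eta-\zeta|^2-(\phi(\eta)-\phi(\zeta))^2=2(P-s^2),\\
(E\det T)^2&=E^2-|\eta+\zeta|^2=2(P+s^2).
\end{aligned} \tag{8}
$$
Therefore
$$
\frac1E\int_{\mathbb S^{d-1}}w\,d\omega
=2^{2\beta}(2\pi)^{\frac{d-1}{2}}\,\frac{\Gamma(\frac{d-1}{2}+2\beta)}{\Gamma(d-1+2\beta)}\,K(\eta,\zeta),
$$
and (7) is exactly (1).

### Step 5. Optimality

Take $F=G=e^{-\phi}$. Then $F(\eta_y)=e^{-rc}G(\zeta_y)$ for every $y$. So (5) is an equality, and hence so is (1).

It remains to check that the common value, which is clearly positive, is finite. By (8), $E\det T\ge2s$. The eigenvalues of the symmetric map $T$ are $1$ and $\det T$, so
$$
\tfrac{2s}{E}\,|\eta-\zeta|\le|q|\le|\eta-\zeta|.
$$
Since $\gamma>-1$, it follows that $K\le C_{s,\gamma}\,E\,|\eta-\zeta|^\gamma$. This bound is integrable against $e^{-2E}\,d\eta\,d\zeta$. Thus the right side of (1) is finite, and the constant is optimal. ∎

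## 3. Further consequences

Nothing in this section is needed for the proof above.

**Arbitrary multipliers.** In Steps 1–3, the symbol of $|\square|^\beta$ enters only through the nonnegative factor $w$. For a general symbol $m$, that factor is $|m(rc,r\omega)|^2|r|^{d-2}/(1-c^2)$. We have therefore also proved the following.

**Proposition.** *Let $m$ be a Borel function on $\mathbb R^{1+d}$, and let $f,g\in L^2(\mathbb R^d)$. Then*
$$
(2\pi)^{-d-1}\big\|m\,\widetilde{u\bar v}\big\|_2^2\le(2\pi)^{1-3d}\iint|\hat f(\eta)|^2|\hat g(\zeta)|^2\,\phi(\eta)\phi(\zeta)\,J_m(\eta,\zeta)\,d\eta\,d\zeta,
$$
*where*
$$
J_m(\eta,\zeta)=\frac1E\int_{\mathbb S^{d-1}}|m(rc,r\omega)|^2\,\frac{|r|^{d-2}}{1-c^2}\,d\omega,
$$
*with $c,\rho$ given by (6) and $r=2\rho/(1-c^2)$. For $\hat f=\hat g=e^{-\phi}/\phi$ the two sides are equal, possibly both infinite.*

For $m=|\xi|^{(2-d)/2}$ the powers of $r$ cancel, and
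$$
J_m=\int_{\mathbb S^{d-1}}\frac{E}{E^2-((\eta+\zeta)\cdot\omega)^2}\,d\omega.
$$
This is the estimate of Beltran and Vega [1], in the form stated in [5, (1.1)]. Their estimate and (1) are thus two cases of one inequality.

**The wave equation.** Steps 1–4 remain valid for $s=0$ once we discard the null sets where $y=0$, where $z=0$, or where $\eta$ and $\zeta$ are linearly dependent. This gives the inequality of Bez, Jeavons and Ozawa [4, Theorem 1]. We do not reprove their classification of extremisers.

**Data outside $L^2$.** Let $\hat f,\hat g$ be any measurable functions for which the right side of (1) is finite. Steps 3 and 4, applied to $|F|$ and $|G|$, show that
$$
\int_{\omega^\perp}|F(\eta_y)G(\zeta_y)|\,\frac{dy}{N_y}
$$
belongs to $L^2(w\,d\rho\,dc\,d\omega)$. Let $\hat f_n$ be the restriction of $\hat f$ to $\{\eta:|\eta|+|\hat f(\eta)|\le n\}$, and define $\hat g_n$ likewise. By (4) and dominated convergence, $|\square|^\beta(u_n\bar v_n)$ converges in $L^2(\mathbb R^{1+d})$. The limit defines $|\square|^\beta(u\bar v)$ for such data, and it satisfies (1).
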